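# A Complete Rank Invariant for Multiparameter Persistence Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized rank invariant of Kim and Mémoli is built from limits and colimits of a persistence module over regions of its indexing poset. It determines interval decomposable modules, but not arbitrary ones. We replace colimits by their derived functors: to polyhedra $X\subset Y$ in the parameter space we attach the rank of a map $H_k(X;M)\to H_k(Y;M)$. Over a prime field, these integers determine every finitely presented $d$-parameter module up to isomorphism if and only if $d\neq 2$. Two-parameter modules are determined once one idle parameter is added.

Möbius inversion turns the invariant into a family of ordinary, nonnegative persistence diagrams. These are stable, and for $d\ge 3$ they satisfy an inverse estimate with constant $3$ near every module. We also show that limit-to-colimit ranks remain incomplete over all possible diagram shapes. Finally, we answer a question of Kim and Mémoli with an indecomposable non-interval module whose generalized persistence diagram is nonnegative.

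## 1 Introduction

The ranks of the structure maps determine a one-parameter persistence module, and their Möbius inversion is its persistence diagram [17]. With more parameters these ranks no longer suffice [8]. Kim and Mémoli [15] enlarged the supply of ranks by assigning to each connected region of the indexing poset the rank of the map from the limit to the colimit over that region. They proved that the resulting invariant determines every interval decomposable module. They asked how faithful it is on other modules, and how far the stability of persistence diagrams extends [15, Section 5].

In this paper we show that one further step in homological degree gives an invariant which is both complete and stable. Its values are still integers attached to regions of the parameter space, and the regions do not depend on the coefficient field.

### 1.1 Our contributions

Modules are finitely presented and indexed by $\mathbb R^d$. A *prime field* is $\mathbb F_p$ or $\mathbb Q$.

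1. **Completeness.** We define higher rank invariants $\mathrm{rk}_k(M)$ on pairs of polyhedra in $\mathbb R^d$. Over a prime field and for $d\ge3$, the invariant $\mathrm{rk}_1$ determines *every* module (Theorem 4.1). Two-parameter modules are determined by polyhedra in $\mathbb R^2\times\mathbb R$. Over any field, the invariant is complete for homology modules of finite simplicial multifiltrations (Corollary 4.2).

2. **Stability in both directions.** The higher ranks are equivalent to a family of ordinary persistence diagrams. The supremum $d_{\rm pr}$ of the bottleneck distances between them satisfies $d_{\rm pr}\le d_{\rm I}$ (Theorem 5.1). Over a prime field and for $d\ge3$, we have $d_{\rm I}(M,N)\le 3\,d_{\rm pr}(M,N)$ whenever $d_{\rm pr}(M,N)$ is below a constant depending only on $M$ (Theorem 5.2). Thus these diagrams metrize the interleaving topology.

3. **Sharpness.** Over every prime field there are two non-isomorphic two-parameter modules with the same higher ranks in the plane, and with the same limit-to-colimit rank along every map from a connected poset (Theorem 6.1). So the third dimension is needed, and no choice of diagram shapes makes the construction of [15] complete.

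4. **A question of Kim and Mémoli.** An indecomposable module whose generalized persistence diagram is nonnegative and supported on intervals need not be an interval module (Appendix A). This answers [15, Section 5, question (3)].

The obstruction to complete discrete invariants in [8] comes from families of modules that vary with an element of the field. Our result is consistent with it. Over a finite extension of a prime field, the higher ranks determine exactly the underlying module over the prime field.

### 1.2 Key ideas: derived colimits and linking numbers

Each equation that defines a limit says that two vectors agree after applying structure maps. To recognize an arbitrary module, one needs linear equations with many terms and arbitrary coefficients.

Such equations arise from linking. Let $X$ be a union of closed curves, and let $Y$ be the complement of some thickened spheres of codimension two. In our construction $H_1(X;M)$ is the limit of $M$ along the curves, and $H_1(Y;M)$ is the colimit of $M$ along the spheres. The map between them is a block matrix of structure maps weighted by linking numbers. When $d\ge3$ these numbers can be prescribed freely. This lets us compute $\dim\operatorname{Hom}(Z,M)$ for any module $Z$, and Auslander–Reiten theory finishes the proof. In the plane, all higher ranks reduce to dimensions of limits and colimits.

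**Other related work.** The discriminating power of generalized ranks, including ranks along zigzag paths, is studied in [9]. Other refinements of the rank invariant appear in [6, 13]. To our knowledge, none of these is complete on all finitely presented modules.

That the numbers $\dim\operatorname{Hom}(Z,M)$ determine $M$ is due to Auslander [1]; see also [7], and [11] for a version with ranks of matrix pencils. There the tests are themselves arbitrary modules or matrices. What is new here is that regions of the parameter space suffice, and exactly when $d\ne2$. Matrices were encoded in the homology of simplicial complexes, for a different purpose, in [12].

The groups $H_k(X;M)$ are a form of cosheaf homology [10, 14]. Our diagrams are a homological version of the projected barcodes of Berkouk and Petit [4], and Theorem 5.1 is the counterpart of their stability theorem. The closest precedent for Theorem 5.2 is Vipond's local equivalence of the matching and interleaving distances [18]. That result assumes that the *interleaving* distance is small, whereas ours assumes only that the diagrams are close.

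**Organization.** Section 2 fixes notation, and Section 3 defines the invariant and its diagrams. Sections 4, 5 and 6 treat completeness, stability and sharpness. Section 7 discusses limitations and open questions.

## 2 Preliminaries

### 2.1 Modules and grids

Fix a field $\mathbb F$. A *module* is a finitely presented functor $M:\mathbb R^d\to\mathbf{vec}$, with structure maps $\varphi_M(p,q)$. For $t\in\mathbb R$ we abbreviate $p+(t,\dots,t)$ to $p+t$. Let $p^\uparrow=\{q:q\ge p\}$, and let $P_p$ be the interval module supported on $p^\uparrow$.

**Definition 2.1 (Grids and $G$-modules).** A *grid* is a product $G=G_1\times\dots\times G_d$ of finite nonempty subsets of $\mathbb R$. The set $G_i$ cuts $\mathbb R$ into intervals of the forms $(-\infty,a)$, $[a,a')$ and $[a,\infty)$. Products of such intervals are *cells*, and $Q_g$ is the cell with least element $g\in G$. A *$G$-module* is a functor $\mathbb R^d\to\mathbf{vec}$ that vanishes outside $\bigcup_g Q_g$ and whose structure maps within each cell are isomorphisms.

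Every $G$-module is finitely presented, and any finitely many modules are $G$-modules for a common $G$. For $p\in Q_g$ we identify $M_p$ with $M_g$. Restriction to $G$ identifies $G$-modules with finite-dimensional modules over the incidence algebra of $G$. In particular, each $G$-module has a finite resolution by finite direct sums of the $P_g$, $g\in G$.

### 2.2 Generalized ranks and distances

Let $Q$ be a connected poset and let $f:Q\to\mathbb R^d$ be order preserving. The *generalized rank* of $M\circ f$ is the rank of the composite
$$\varprojlim (M\circ f)\to M_{f(q)}\to\varinjlim (M\circ f),$$
which does not depend on $q\in Q$ [15]. Inclusions of connected subposets give the generalized rank invariant. Its Möbius inversion is the generalized persistence diagram.

An *$\varepsilon$-interleaving* is a pair of natural families $M_p\to N_{p+\varepsilon}$ and $N_p\to M_{p+\varepsilon}$ whose two composites are structure maps. The interleaving distance $d_{\rm I}$ is the infimum of such $\varepsilon$. We use the isometry theorem [3, 16]: for pointwise finite-dimensional one-parameter modules, $d_{\rm I}$ equals the bottleneck distance $d_{\rm B}$ between persistence diagrams.

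**Remark 2.2 (An idle parameter).** Define a $(d+1)$-parameter module $M^+$ by $M^+_{(p,t)}=M_p$ for $t\ge0$ and $M^+_{(p,t)}=0$ for $t<0$. An interleaving of $M$ and $N$ extends to one of $M^+$ and $N^+$. Conversely, by naturality the components of an interleaving of $M^+$ and $N^+$ do not depend on $t\ge 0$. Hence $d_{\rm I}(M^+,N^+)=d_{\rm I}(M,N)$, and $M^+\cong N^+$ if and only if $M\cong N$.

## 3 The higher rank invariant and its persistence diagrams

### 3.1 Homology of a region with coefficients in a module

For a singular simplex $\sigma$ in $\mathbb R^d$, let $\inf\sigma$ be the coordinatewise minimum over its image. Passing to a face can only increase $\inf\sigma$.

**Definition 3.1 (Homology with coefficients in $M$).** For $X\subset\mathbb R^d$ put
$$C_k(X;M)=\bigoplus_{\sigma:\Delta^k\to X}M_{\inf\sigma}.$$
For $p\le\inf\sigma$ and $v\in M_p$, let $\sigma\otimes v$ denote $\varphi_M(p,\inf\sigma)v$ in the summand of $\sigma$. Extend this notation linearly to integral chains in $p^\uparrow$. The differential is $\partial(\sigma\otimes v)=(\partial\sigma)\otimes v$, and the homology is denoted $H_k(X;M)$.

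The functor $M\mapsto C_*(X;M)$ is exact, and $C_*(X;P_p)$ is the ordinary singular chain complex of $X\cap p^\uparrow$.

**Lemma 3.2 (Comparison).** Consider a natural chain map between two exact functors from $G$-modules to chain complexes. If it is a quasi-isomorphism for every $P_g$, $g\in G$, then it is one for every $G$-module.

*Proof.* Induct on the length of a resolution, using the five lemma. ∎

All polyhedra are compact. A triangulation of $X$ is *adapted* to $G$ if $X\cap g^\uparrow$ is a subcomplex for each $g\in G$. Every polyhedron has an adapted triangulation in which finitely many prescribed subpolyhedra are subcomplexes.

**Proposition 3.3.** Let $M$ be a $G$-module.

1. For an adapted triangulation of $X$, the simplicial chain complex $\bigoplus_\tau M_{\inf\tau}$ computes $H_*(X;M)$. In particular, these groups are finite dimensional.
2. For a box $B=[a,b]$, we have $H_0(B;M)=M_b$ and $H_k(B;M)=0$ for $k>0$. An inclusion $[a,b]\subset[a',b']$ induces $\varphi_M(b,b')$.
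3. Let $h$ be linear on each simplex of an adapted triangulation of $W$. Let $W_t$ be the subcomplex spanned by the vertices with $h\le t$. Then $W_t\subset W\cap\{h\le t\}$ induces an isomorphism on $H_*(-;M)$.

*Proof.* Apply Lemma 3.2 to the inclusion of simplicial into singular chains, to $\{b\}\subset B$, and to $W_t\subset W\cap\{h\le t\}$. For $M=P_g$ these are standard facts about $X\cap g^\uparrow$, $B\cap g^\uparrow$ and $W\cap g^\uparrow$. Here $B\cap g^\uparrow$ is either empty or a box containing $b$. The last assertion of (2) follows by considering the segment from $b$ to $b'$. ∎

**Example 3.4 (Colimits and limits).** Let $I$ be an interval of the poset $G$, and let $X$ be its Hasse diagram drawn with straight edges. Then $H_0(X;M)=\varinjlim M|_I$. If instead $X$ is a simple closed polygon, then $H_1(X;M)$ is the limit of the cyclic zigzag diagram formed by its edges and vertices.

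### 3.2 Ranks and diagrams

**Definition 3.5 (Higher rank invariant).** For polyhedra $X\subset Y\subset\mathbb R^d$, let
$$\mathrm{rk}_k(M)(X,Y)=\operatorname{rank}\big(H_k(X;M)\to H_k(Y;M)\big).$$

For example, $\mathrm{rk}_0(M)(\{p\},[p,q])$ is the rank of $\varphi_M(p,q)$. So $\mathrm{rk}_0$ contains the standard rank invariant.

**Definition 3.6 (Probes and their diagrams).** A *probe* is a piecewise linear function $h:\mathbb R^d\to\mathbb R$ that is $1$-Lipschitz for $\|\cdot\|_\infty$ and tends to $+\infty$ at infinity. Let $\mathrm{dgm}_k(M,h)$ be the persistence diagram of the one-parameter module $t\mapsto H_k(\{h\le t\};M)$. Put
$$d_{\rm pr}(M,N)=\sup_{k,h}\ d_{\rm B}\big(\mathrm{dgm}_k(M,h),\mathrm{dgm}_k(N,h)\big).$$

Thus $\mathrm{dgm}_k(M,h)$ is the Möbius inversion of $\mathrm{rk}_k(M)$ along the chain of sublevel sets of $h$.

**Example 3.7 (Diagonal slices).** For $h(x)=\|x-p\|_\infty$ and $k=0$, Proposition 3.3(2) gives the slice $t\mapsto M_{p+t}$, $t\ge0$.

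Conversely, every higher rank can be read off a diagram, with room for perturbation.

**Lemma 3.8.** Given $G$ and polyhedra $X\subset Y$, there are a probe $h$ and $\eta>0$ with the following property. For all $G$-modules $M$ and all $0\le s<\eta\le t<2\eta$,
$$\mathrm{rk}_k(M)(\{h\le s\},\{h\le t\})=\mathrm{rk}_k(M)(X,Y).$$

*Proof.* Take a box $W$ with $Y$ in its interior. Choose an adapted triangulation of $W$ in which $X$ and $Y$ are full subcomplexes, subdividing barycentrically if necessary. Let $h$ be $0$ on the vertices of $X$, $\eta$ on the other vertices of $Y$, and $2\eta$ on the remaining vertices. Extend $h$ linearly over simplices, and by $2\eta+\operatorname{dist}_\infty(\cdot,W)$ outside $W$. For small $\eta$ this is a probe. Now apply Proposition 3.3(3). ∎

## 4 Completeness of the higher rank invariant

**Theorem 4.1 (Completeness).** Let $\mathbb F$ be a prime field, let $d\ge3$, and let $M$ be a $G$-module. There are finitely many pairs of polyhedra $X_l\subset Y_l$ in $\mathbb R^d$ such that every $G$-module $N$ with
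$$\mathrm{rk}_1(N)(X_l,Y_l)=\mathrm{rk}_1(M)(X_l,Y_l)\quad\text{for all }l$$
is isomorphic to $M$. In particular, any two modules with the same invariant $\mathrm{rk}_1$ are isomorphic.

We prove Theorem 4.1 at the end of this section.

**Corollary 4.2.**

1. Over a prime field, a two-parameter module $M$ is determined by $\mathrm{rk}_1(M^+)$.
2. Let $d\ge 3$ and let $\mathbb F$ be a finite extension of its prime field $\mathbb F_0$. Then $\mathrm{rk}_1(M)=\mathrm{rk}_1(N)$ if and only if $M$ and $N$ are isomorphic as modules over $\mathbb F_0$.
3. Let $d\ge 3$ and let $\mathbb F$ be any field. Then $\mathrm{rk}_1$ is complete on modules obtained from $\mathbb F_0$ by extension of scalars. These include the homology modules of finite simplicial multifiltrations.

*Proof.* For (1), use Remark 2.2. For (2), restriction of scalars multiplies every rank by $[\mathbb F:\mathbb F_0]$. For (3), extension of scalars preserves ranks. ∎

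For $d=1$, the invariant $\mathrm{rk}_0$ is already complete.

### 4.1 Realizing matrices by links

**Definition 4.3 (Local matrices).** A *local matrix* over $G$ is an integer matrix $A=(a_{ij})$ with row grades $g_i\in G$ and column grades $r_j\in G$ that satisfies the following condition. For each column $j$ there is $r_j'\in G$, equal to or covering $r_j$, such that $a_{ij}\neq0$ implies $g_i\in\{r_j,r_j'\}$. For a $G$-module $M$, let
$$A_M:\bigoplus_jM_{r_j}\to\bigoplus_iM_{g_i}$$
be the map with blocks $a_{ij}\,\varphi_M(r_j,g_i)$.

**Theorem 4.4 (Realization).** Let $d\ge3$ and let $A$ be a local matrix over $G$. There are polyhedra $X\subset Y$ in $\mathbb R^d$ such that, for every $G$-module $M$ over any field, the map $H_1(X;M)\to H_1(Y;M)$ is isomorphic to $A_M$.

*Proof.* Let $B$ be a box with $G$ in its interior, and let $U_g$ be the interior of $Q_g\cap B$.

*Construction of $Y$.* For each row $i$, choose a standard piecewise linear copy $N_i$ of $S^{d-2}\times D^2$ in $U_{g_i}$, with the $N_i$ pairwise disjoint. Let
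$$Y=B\setminus\bigcup_i\operatorname{int}N_i .$$
Since $B$ is contractible and $S^{d-2}$ is connected, excision gives
$$H_1(Y;\mathbb Z)\cong H_2(B,Y;\mathbb Z)=\bigoplus_iH_2(N_i,\partial N_i;\mathbb Z)=\bigoplus_i\mathbb Z. \tag{1}$$
The meridians $m_i=\{\mathrm{pt}\}\times\partial D^2$ form a basis. Each open set $U_g\setminus\bigcup_iN_i$ is connected, because the $N_i$ are regular neighborhoods of spheres of codimension two.

*Construction of $X$.* For each column $j$, start with a small closed polygon that bounds a disc in $Y$ and misses the $N_i$. If $r_j'=r_j$, place it in $U_{r_j}$. Otherwise let it cross the open wall between $U_{r_j}$ and $U_{r_j'}$ at exactly two points. Use different points for different columns.

For each $i$ with $a_{ij}\ne0$, insert a detour inside $U_{g_i}\setminus\bigcup_{i'}N_{i'}$. The detour travels to a parallel copy of $m_i$, goes around it $a_{ij}$ times, and returns. This is possible because $g_i\in\{r_j,r_j'\}$.

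Since $d\ge3$, a small perturbation of the vertices off the walls makes the resulting polygons $\gamma_j$ simple and pairwise disjoint. They have two properties.

- (a) Either $\gamma_j\subset U_{r_j}$, or $\gamma_j$ consists of two arcs with common endpoints on the wall and with interiors in $U_{r_j}$ and $U_{r_j'}$, respectively.
- (b) $[\gamma_j]=\sum_ia_{ij}[m_i]$ in $H_1(Y;\mathbb Z)$.

Let $X=\bigcup_j\gamma_j$. Fix an adapted triangulation of $B$ with $X$, $Y$ and the $N_i$ as subcomplexes, and compute with simplicial chains.

*The source.* Orient the edges of $\gamma_j$ coherently, and consider the second case of (a). The edges and interior vertices of the lower arc carry $M_{r_j}$. All other edges and vertices carry $M_{r_j'}$, because the wall belongs to $Q_{r_j'}$. A $1$-cycle therefore has one coefficient $v$ along the lower arc and one coefficient $w$ along the upper arc. The condition at the wall is $w=\varphi_M(r_j,r_j')v$. Hence
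$$M_{r_j}\to H_1(\gamma_j;M),\qquad v\mapsto\gamma_j\otimes v,$$
is an isomorphism. The first case of (a) is immediate.

*The target.* Every simplex of $B$ that is not in $Y$ lies in some $N_i\subset U_{g_i}$. So
$$C_*(B;M)/C_*(Y;M)=\bigoplus_iC_*(N_i,\partial N_i;\mathbb Z)\otimes M_{g_i},$$
and the second homology of this complex is $\bigoplus_iM_{g_i}$. By Proposition 3.3(2), $H_1(B;M)=H_2(B;M)=0$. Thus the connecting map is an isomorphism $\bigoplus_iM_{g_i}\to H_1(Y;M)$.

*The map.* The polygon $\gamma_j$ lies in the box $B\cap r_j^\uparrow$, which is a subcomplex. So $\gamma_j=\partial\Sigma$ for an integral $2$-chain $\Sigma$ in that box. By (b), the class of $\Sigma$ in (1) is $(a_{ij})_i$.

For $v\in M_{r_j}$, the chain $\Sigma\otimes v$ has boundary $\gamma_j\otimes v$. If $g_i\ge r_j$, the $i$-th component of its relative class is $a_{ij}\varphi_M(r_j,g_i)v$. Otherwise $\Sigma$ misses $N_i$, and that component is zero. This is column $j$ of $A_M$. ∎

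### 4.2 From matrices to isomorphism classes

**Lemma 4.5.** Let $\mathbb F$ be a prime field and let $Z$ be a $G$-module. There is a local matrix $A$ such that $\ker A_M\cong\operatorname{Hom}(Z,M)$ for all $G$-modules $M$.

*Proof.* Choose a basis of $Z_p$ for each $p\in G$. Whenever $q$ covers $p$, write $\varphi_Z(p,q)b=\sum_{b'}z_{b'b}\,b'$ in these bases.

For each basis vector $b$ of $Z_p$, introduce an unknown $x_{p,b}\in M_p$. Introduce also a copy $x_{p,b,q}\in M_p$ for each cover $q$ of $p$. Impose the equations
$$x_{p,b,q}-x_{p,b}=0\ \text{ in }M_p,\qquad\quad \varphi_M(p,q)\,x_{p,b,q}-\sum_{b'}z_{b'b}\,x_{q,b'}=0\ \text{ in }M_q .$$
The solutions correspond exactly to the morphisms $Z\to M$, by $b\mapsto x_{p,b}$.

The unknown $x_{p,b}$ occurs only in equations of grade $p$, and $x_{p,b,q}$ only in equations of grades $p$ and $q$. We make the coefficients integral by lifting them from $\mathbb F_p$, or by clearing denominators over $\mathbb Q$. The resulting matrix is local. ∎

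The next lemma is the standard multiplicity formula of Auslander–Reiten theory. It uses the following theorem [2, Section V.1]. Every indecomposable finite-dimensional module $Z$ over a finite-dimensional algebra admits a *left almost split* morphism $u:Z\to E$ to a finite-dimensional module $E$. This means that a morphism from $Z$ to a finite-dimensional module factors through $u$ if and only if it is not a split monomorphism.

**Lemma 4.6.** For each $G$-module $M$ there is a finite set $\mathcal Z$ of $G$-modules with the following property. Let $N$ be a $G$-module with $\dim N_g=\dim M_g$ for all $g\in G$, and with $\dim\operatorname{Hom}(Z,N)=\dim\operatorname{Hom}(Z,M)$ for all $Z\in\mathcal Z$. Then $N\cong M$.

*Proof.* Let $Z$ be an indecomposable summand of $M$. Choose a left almost split morphism $u:Z\to E$, and let $C=\operatorname{coker}u$. For any $N$ there is an exact sequence
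$$0\to\operatorname{Hom}(C,N)\to\operatorname{Hom}(E,N)\to\operatorname{Hom}(Z,N).$$
If $N$ is indecomposable, the cokernel of the last map is $\operatorname{End}(Z)/\operatorname{rad}\operatorname{End}(Z)$ when $N\cong Z$, and is zero otherwise. Let $\delta_Z>0$ be the dimension of this quotient. By additivity, the multiplicity $m_Z(N)$ of $Z$ in an arbitrary $N$ satisfies
$$\delta_Z\,m_Z(N)=\dim\operatorname{Hom}(Z,N)-\dim\operatorname{Hom}(E,N)+\dim\operatorname{Hom}(C,N).$$
Let $\mathcal Z$ contain $Z$, $E$ and $C$ for every indecomposable summand $Z$ of $M$. The hypotheses then make $M$ a summand of $N$, and equality of dimensions gives $N\cong M$. ∎

*Proof of Theorem 4.1.* Apply Theorem 4.4 to the following local matrices.

- For each $g\in G$, take the $1\times1$ matrix $(1)$ with both grades equal to $g$. The corresponding rank is $\dim N_g$.
- For each $Z\in\mathcal Z$, take the matrix of Lemma 4.5. The corresponding rank is $\sum_j\dim N_{r_j}-\dim\operatorname{Hom}(Z,N)$.

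If these ranks agree for $N$ and $M$, then Lemma 4.6 gives $N\cong M$. For the last assertion, choose a common grid. ∎

If $M$ has $s$ isomorphism classes of indecomposable summands, the proof uses at most $|G|+3s$ pairs.

## 5 Stability and inverse stability

**Theorem 5.1 (Stability).** Over any field and for any $d$, we have $d_{\rm pr}(M,N)\le d_{\rm I}(M,N)$.

*Proof.* Let $\alpha,\beta$ be an $\varepsilon$-interleaving, let $h$ be a probe, and put $X_t=\{h\le t\}$. Since $h$ is $1$-Lipschitz, $X_t+s\subset X_{t+s}$ for $s\ge0$. So
$$\sigma\otimes v\mapsto(\sigma+\varepsilon)\otimes\alpha(v)$$
defines chain maps $C_*(X_t;M)\to C_*(X_{t+\varepsilon};N)$ that commute with inclusions. Define maps in the other direction using $\beta$.

Each composite is $\sigma\otimes v\mapsto(\sigma+2\varepsilon)\otimes v$. Let $\Pi$ be the prism operator of the homotopy $x\mapsto x+s$, $0\le s\le2\varepsilon$. For $\sigma$ in $X_t$, the chain $\Pi\sigma$ lies in $X_{t+2\varepsilon}\cap(\inf\sigma)^\uparrow$. Hence $\sigma\otimes v\mapsto\Pi\sigma\otimes v$ is well defined, and it is a chain homotopy between the composite and the inclusion.

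The one-parameter modules of $h$ are therefore $\varepsilon$-interleaved, and the isometry theorem applies. ∎

**Theorem 5.2 (Inverse stability).** Let $\mathbb F$ be a prime field and let $d\ge3$. For every module $M$ there is $c(M)>0$ such that every module $N$ with $d_{\rm pr}(M,N)<c(M)$ satisfies
$$d_{\rm I}(M,N)\le3\,d_{\rm pr}(M,N).$$

There is no restriction on the grid or the size of $N$. Together with Theorem 5.1, this gives:

**Corollary 5.3.** Over a prime field and for $d\ge 3$, a sequence of modules $M_n$ converges to $M$ in $d_{\rm I}$ if and only if $d_{\rm pr}(M_n,M)\to0$. For $d=2$, the same holds with $d_{\rm pr}(M_n^+,M^+)$.

The proof of Theorem 5.2 first erodes $N$, in the sense of [5], and then moves it onto the grid of $M$, in the spirit of [18]. Theorem 4.1 identifies the result.

*Proof of Theorem 5.2.* Let $M$ be a $G$-module. Take the pairs $(X_l,Y_l)$ of Theorem 4.1, and the corresponding $h_l$ and $\eta_l$ of Lemma 3.8. Let $c(M)$ be one tenth of the minimum of all $\eta_l$ and all gaps between consecutive elements of the $G_i$. Choose $\varepsilon$ and $\theta$ with
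$$d_{\rm pr}(M,N)<\varepsilon<c(M),\qquad 2\varepsilon<\theta<3\varepsilon .$$

*Step 1: erosion.* Put $E_p=\operatorname{im}\varphi_N(p-\varepsilon,p+\varepsilon)$. The maps $N_{p-\varepsilon}\to E_p\to N_{p+\varepsilon}$ form an $\varepsilon$-interleaving of $E$ and $N$.

By Example 3.7, the diagonal slices of $M$ and $N$ are $\varepsilon$-interleaved. Also, the rank of $\varphi_E(p,p+u)$ equals that of $\varphi_N(p-\varepsilon,p+u+\varepsilon)$. So for all $p$ and all $u\ge0$,
$$\operatorname{rank}\varphi_M(p-2\varepsilon,p+u+2\varepsilon)\le\operatorname{rank}\varphi_E(p,p+u)\le\operatorname{rank}\varphi_M(p,p+u). \tag{2}$$

Call $p$ *deep* if $|p_i-a|>2\varepsilon$ for all $i$ and all $a\in G_i$. The deep points of a cell form an open box. By (2), $\dim E_p=\dim M_p$ at deep points. Moreover, $\varphi_E(p,p+u)$ is an isomorphism when both points are deep in the same cell.

Now let $p\le q$ be any deep points of the same cell. Choose $\delta>0$ so that the closed $\delta$-neighborhood of the segment from $p$ to $q$ is deep. Divide the segment into steps $p'\le q'$ with $q'\le p'+\delta$. The composite $E_{p'}\to E_{q'}\to E_{p'+\delta}$ is an isomorphism, and the three spaces have equal dimension. So each step is an isomorphism, and hence so is $\varphi_E(p,q)$.

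*Step 2: moving onto the grid.* Define $\chi:\mathbb R^d\to\mathbb R^d$ coordinatewise by
$$\chi_i(x)=\begin{cases}a+\theta&\text{if }a\le x\le a+2\theta\text{ for some }a\in G_i,\\ x-\theta&\text{otherwise.}\end{cases}$$
All gaps exceed $2\theta$, so $\chi$ is well defined and order preserving. The point $\chi(p)$ is deep and lies in the cell of $p$. By Step 1, $N'=E\circ\chi$ is a $G$-module.

Since $p-\theta\le\chi(p)\le p+\theta$, the structure maps of $E$ give a $\theta$-interleaving of $N'$ and $E$. Thus $d_{\rm I}(N,N')\le\theta+\varepsilon$.

*Step 3: identification.* By Theorem 5.1 and the triangle inequality,
$$d_{\rm pr}(M,N')\le2\varepsilon+\theta<\eta_l/2\quad\text{for every }l.$$
So the degree-one modules of $h_l$ for $M$ and $N'$ are $\delta'$-interleaved for some $\delta'<\eta_l/2$. Put $s=\eta_l/2$ and $t=3\eta_l/2$. The rank for $M$ from level $s-\delta'$ to level $t+\delta'$ is at most the rank for $N'$ from level $s$ to level $t$. By Lemma 3.8, this says
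$$\mathrm{rk}_1(M)(X_l,Y_l)\le\mathrm{rk}_1(N')(X_l,Y_l).$$
The reverse inequality holds by symmetry. Theorem 4.1 gives $N'\cong M$, so $d_{\rm I}(M,N)\le\theta+\varepsilon$.

Finally, let $\theta\downarrow2\varepsilon$ and $\varepsilon\downarrow d_{\rm pr}(M,N)$. ∎

## 6 Incompleteness in the plane and of limit-to-colimit ranks

**Theorem 6.1.** Over every prime field there are non-isomorphic two-parameter modules $M$ and $N$ with the following properties.

1. For every connected poset $Q$ and every order-preserving map $f:Q\to\mathbb R^2$, the generalized ranks of $M\circ f$ and $N\circ f$ agree.
2. $\mathrm{rk}_k(M)=\mathrm{rk}_k(N)$ for all $k$.

Property (1) passes to $M^+$ and $N^+$, so it has a counterpart for every $d\ge2$. It covers the generalized rank invariant, the generalized persistence diagram, and the barcodes along all zigzag paths.

**Lemma 6.2.** Fix a system of equations, each of the form $\lambda^ax=\lambda^by$ or $x=0$, where $\lambda$ is a nonzero scalar. Whether a given variable is nonzero in some solution depends only on the multiplicative order of $\lambda$. If there are finitely many variables, the same is true of the dimension of the solution space.

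*Proof.* Regard the two-term equations as the edges of a graph on the variables. A component supports a nonzero solution exactly when it has no equation $x=0$ and every closed walk in it has total exponent $n$ with $\lambda^n=1$. That solution is unique up to scale and is nonzero throughout the component. ∎

*Proof of Theorem 6.1.* For an automorphism $T$ of a finite-dimensional space $V$, let $M_T$ be the following module on the grid $\{0,1,2\}^2$. It is a form of the classical four-subspace family.
$$\begin{array}{ccccc}
V&\xrightarrow{\ \ 1\ \ }&V&\longrightarrow&0\\
\uparrow{\scriptstyle 1}&&\uparrow{\scriptstyle \mathrm{pr}_1}&&\uparrow\\
V&\xrightarrow{(1,1)}&V\oplus V&\xrightarrow{\ \mathrm{pr}_2\ }&V\\
\uparrow&&\uparrow{\scriptstyle (1,T)}&&\uparrow{\scriptstyle 1}\\
0&\longrightarrow&V&\xrightarrow{\ \ T\ \ }&V
\end{array}$$
An isomorphism $M_T\to M_{T'}$ acts on $V\oplus V$ by a block diagonal map. This map preserves the diagonal and carries the graph of $T$ to the graph of $T'$. Hence $M_T\cong M_{T'}$ forces $T$ and $T'$ to be conjugate.

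Over $\mathbb Q$, take $V=\mathbb Q$ and $T=2$. Over $\mathbb F_p$, take $V=\mathbb F_{p^3}$, and let $T$ be multiplication by a generator $\alpha$ of $\mathbb F_{p^3}^\times$. In both cases $T$ is not conjugate to $T^{-1}$. In the finite case, conjugacy would give $\alpha^{-1}=\alpha^{p^i}$ for some $0\le i\le2$, which is impossible because $p^i+1<p^3-1$.

Put $M=M_T$ and $N=M_{T^{-1}}$. All the ranks in question are additive and are unchanged by finite extensions of the field. After diagonalizing $T$, it suffices to show that the ranks of $M_\lambda$, for a scalar $\lambda\ne0,1$, depend only on the order of $\lambda$.

We use two choices of basis for the central space.

- (R) In the standard basis, every *row* of every structure matrix has at most one nonzero entry, and that entry is a power of $\lambda$.
- (C) In the basis $(1,1),(1,\lambda)$, the same is true of every *column*.

*Proof of (1).* If $f(Q)$ lies in the central cell, the rank is $2$. Otherwise choose $q\in Q$ with $\dim (M_\lambda)_{f(q)}\le1$. The rank is then $0$ or $1$. It is $1$ exactly when some element of the limit is nonzero at $q$ and some linear functional on the colimit is nonzero on $(M_\lambda)_{f(q)}$.

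By (R), the limit is the solution space of a system as in Lemma 6.2. By (C), so is the dual of the colimit. The claim follows from the lemma.

*Proof of (2).* Triangulate a planar pair $X\subset Y$ compatibly with the grid, and consider the simplicial chain complex $C_*(Y;M_\lambda)/C_*(X;M_\lambda)$. Orient all triangles counterclockwise. Each edge lies in at most two triangles, and these induce opposite orientations on it.

By (R), the top homology $\ker\partial_2$ is the solution space of a system as in Lemma 6.2. Each edge has two endpoints, so by (C) the dual of $\operatorname{coker}\partial_1$ is also such a solution space. The dimensions of $H_2$ and $H_0$ therefore depend only on the order of $\lambda$. The Euler characteristic does not depend on $\lambda$, so the same conclusion holds for $H_1$.

This argument applies to each of the pairs $(X,\varnothing)$, $(Y,\varnothing)$ and $(Y,X)$. The dimensions of the terms of a finite exact sequence determine the ranks of its maps. The long exact sequence of $(Y,X)$ now gives (2). ∎

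**Remark 6.3 (Dimensions alone do not suffice in $\mathbb R^3$).** Let $X$ be a polyhedron inside a box $B\subset\mathbb R^3$. Then $H_3(X;M^+)=0$, and $H_2(X;M^+)$ is isomorphic to the top homology of the pair $(B,X)$. The argument above shows that $\dim H_k(X;M^+)=\dim H_k(X;N^+)$ for all $k$ and $X$. So Theorem 4.1 needs the ranks of maps, and not only the dimensions of homology groups.

## 7 Discussion

Derived colimits over regions of the parameter space complete the rank invariant, and the resulting persistence diagrams metrize the interleaving topology. Each value is computed by linear algebra on a finite chain complex. However, the family of all regions is infinite, and the finite list that recognizes $M$ depends on $M$. Our stability results concern the new diagrams, and make no claim about the signed diagram of [15] itself.

Several questions remain open.

1. The constant $c(M)$ depends on $M$. Are $d_{\rm pr}$ and $d_{\rm I}$ uniformly equivalent on modules with bounded support and bounded pointwise dimension?
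2. For $d\ge3$ and a prime field, does $d_{\rm pr}(M,N)=0$ imply $d_{\rm I}(M,N)=0$ for pointwise finite-dimensional modules that are not finitely presented?
3. Which two-parameter modules are determined by their planar higher ranks?
4. Which small families of probes separate the modules that arise from data?

## Appendix A. An indecomposable module with a nonnegative diagram

**Proposition A.1.** Over every field there are a finite connected poset $\mathbf P$ and an indecomposable non-interval module $F$ over $\mathbf P$ whose generalized persistence diagram is nonnegative and supported on intervals.

*Proof.* Let $\mathbf P$ have one maximal element $\ast$ and twenty minimal elements below it, indexed by the three-element subsets $T$ of $\{1,\dots,6\}$. Every connected subposet of $\mathbf P$ is an interval.

Let $U\subset\mathbb F^6$ be the subspace of vectors with coordinate sum zero. Let $U_T\subset U$ be the plane of vectors supported on $T$. For each of the ten partitions $\pi=\{T,T'\}$ into two triples, fix an ordering of its parts and choose $u_\pi\in U\setminus(U_T+U_{T'})$. Put
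$$V=U\oplus\bigoplus_\pi\mathbb Fw_\pi,\qquad V_T=U_T\oplus\mathbb Fw_\pi,\qquad V_{T'}=U_{T'}\oplus\mathbb F(w_\pi+u_\pi).$$
Let $F$ be the module formed by the inclusions $V_T\subset V$.

*The diagram.* For distinct triples $S$ and $T$ we have $V_S\cap V_T=U_S\cap U_T$. If they are not complementary, this follows by reducing modulo $U$. If they are complementary, it follows from the choice of $u_\pi$.

The generalized rank over $\{\ast\}\cup\mathcal S$ is $\dim\bigcap_{T\in\mathcal S}V_T$. It equals $15$ if $\mathcal S$ is empty and $3$ if $|\mathcal S|=1$. If $|\mathcal S|\ge2$, it is $1$ when the triples in $\mathcal S$ share two elements, and $0$ otherwise. In every case it is the number of pairs $\{a,b\}$ contained in all triples of $\mathcal S$. The rank over a single minimal element is $3$.

These are also the ranks of the direct sum of the fifteen interval modules supported on $\{\ast\}\cup\{T:T\supset\{a,b\}\}$. By [15, Theorem 3.14], the generalized persistence diagram of an interval decomposable module is its barcode. So the diagram of $F$ consists of these fifteen intervals, each with multiplicity one.

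*Indecomposability.* An endomorphism of $F$ is a linear map $\psi:V\to V$ that preserves every $V_T$. It preserves each line $\mathbb F(e_a-e_b)$, since that line is an intersection of two of the $V_T$. The relations $(e_a-e_b)+(e_b-e_c)=e_a-e_c$ force $\psi$ to act on $U$ by a single scalar $s$.

Write $\psi(w_\pi)=s_\pi w_\pi+y$ with $y\in U_T$. The condition $\psi(w_\pi+u_\pi)\in V_{T'}$ gives $(s-s_\pi)u_\pi\in U_T+U_{T'}$, so $s_\pi=s$. Thus $\psi-s$ kills $U$ and maps $V$ into $U$, and $(\psi-s)^2=0$. Hence the only idempotent endomorphisms of $F$ are $0$ and $1$.

Since $\dim V=15$, the module $F$ is not an interval module. ∎
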